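\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{The Aharonov--Bohm effect: How much can the solenoid matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ideal flux line displaces electron interference fringes by one order when its flux is $h/|e|$. For a solenoid of radius $R$, passed at an impact parameter $b$, a relativistic impact model has given the correction factor $1-(\pi R/4b)^2$. Here the correction is bounded for Dirac electrons of any energy. The interior of the solenoid is arbitrary: it may be penetrable, absorbing, asymmetric or time dependent. The bound is explicit and is quadratic in the error of the wave function. It contains the factor $\exp[-2kb(\xi-\tanh\xi)]$, where $k$ is the wave number and $\cosh\xi=b/R$. For nearly monochromatic beams and $kR\to\infty$, the largest deviation that any interior can cause is obtained in closed form, including its constant, and a reflecting wall that attains it is constructed.
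\end{abstract}

\section{Introduction}
\label{introd}

The displacement of electron fringes by an enclosed magnetic flux $\Phi$ was predicted by \citet{ES} and \citet{AB}, and has been observed repeatedly \citep[e.g.][]{Cha,Ton}. Explanations by forces continue to be discussed \citep[e.g.][]{Boy}, although \citet{Cap} found no time delay. \citet{WD} derived a transverse momentum transfer from relativistic time dilation. For a shift of one order they obtained the flux $\Phi_1\approx(h/|e|)[1-(\pi R/4b)^2]$, within a factor of about 1.2 of $h/|e|$ for $b>2R$.

Exact solutions are known for particular solenoids \citep{Rui,AW,Hag}, and so is the force on a beam that overlaps a flux line \citep{She,KR}. Error estimates for general cylinders hold at high velocity \citep{Nic,Wed}. The work closest to ours is that of \citet{BW09}. For Gaussian Schr\"odinger packets and the ring magnets of Tonomura et al., they bounded the error of the wave function explicitly, by less than $10^{-99}$ for suitable widths, and noted that the boundary condition is inessential. For general packets and magnets the bound is $O(v^{-\rho})$, $\rho<1$, at high velocity $v$ \citep{BW11}, and there are high-momentum estimates for the Klein--Gordon equation \citep{BW16}. These are upper bounds in norm, which control the phase to first order only. To our knowledge, the largest possible deviation has not been determined. Here we give a relativistic bound that needs no high-energy limit and is of second order for the phase, and we then determine the worst case.

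\section{Outline of a solution}
\label{outline}

The momentum transfer found by \citet{WD} does not survive a consistent summation. They replace the coil by two lines of opposite effective charge, $\pm Q'$ per unit length, at distances $d=b\mp\pi R/4$ from the trajectory. Their impact law gives for one such line
\begin{equation}
P=\frac{qQ'}{2\pi\varepsilon_0v}\int_{-\infty}^{\infty}\frac{d}{d^2+z^2}\,\rd z
=\frac{qQ'}{2\varepsilon_0v}\,\sgn d ,
\label{line}
\end{equation}
where $q=-|e|$. This is independent of $|d|$, so the two lines cancel. The residue in their Eq.~(16), and with it the factor $1-(\pi R/4b)^2$, arises because their Eq.~(12) uses $b$ where their Eq.~(7) uses $d$.

A dependence on $b/R$ nevertheless exists, because an electron with $b>R$ can reach the solenoid by tunnelling through the centrifugal barrier. To estimate the effect without knowing the interior, we modify the flux-line solution so that it vanishes at $r=R$, as in the method of \citet{Cook} used by \citet{BW09}. Carried back to $t=0$ by the true evolution, this trial wave traces a curve in Hilbert space. The shape of the curve depends on the solenoid, but its length does not. \emph{The error of the wave function is the chord of this curve, whereas the error of the phase is an area.} The phase is therefore accurate to second order in the length. Related inequalities between length and geometric phase are known for closed curves \citep{Mon,HS,PZ}.

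The chord is longest if the curve is straight, and the area is largest if it is a semicircle. Both cases can be approached with a wall that binds a surface state inside the barrier. The width of this state plays the part of the limiting resonance width of nuclear physics \citep{TW}.

\section{Quantitative description of the effect}
\label{quant}

\paragraph{Assumptions.}
We set $\hbar=c=1$ and $\alpha=q\Phi/h$. Outside the cylinder $r\le R$ the electron obeys the one-particle Dirac equation with
\begin{equation}
H=\mathbf a\cdot(-\ri\nabla-q\mathbf A)+\beta m ,\qquad
\mathbf A=\frac{\Phi}{2\pi r}\,\mathbf e_\phi ,
\label{dirac}
\end{equation}
where $\mathbf a$ and $\beta$ are the Dirac matrices. The exterior field is prescribed, so stray fields, image forces and radiation are not included.

The space $X=L^2(r>R;\mathbb C^4)$ may be part of any larger Hilbert space. The remainder describes the interior, absorbed electrons and excitations of the coil. We call a solenoid \emph{admissible} if the evolution $U(t,t')$ on the whole space is unitary and strongly continuous, and
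\begin{equation}
\frac{\rd}{\rd t}\,U(0,t)\zeta=\ri\,U(0,t)H\zeta
\label{adm}
\end{equation}
for every $\zeta\in X$ that has a square-integrable gradient and vanishes at $r=R$. This says only that the Hamiltonian equals $H$ on waves that do not touch the cylinder.

\paragraph{Partial waves.}
At fixed $p_z$, a rotation generated by $\beta a_z$ turns $a_zp_z+\beta m$ into $\beta\mu$, with $\mu^2=m^2+p_z^2$, and leaves $a_x$ and $a_y$ unchanged. The equation then separates into channels $n=(s,j,p_z)$. Here $s=\pm1$ is the eigenvalue of $\beta\Sigma_z$ and $j$ is the half-integer angular momentum. Sums over $n$ include the integral over $p_z$. With $\ell=j-\alpha$ and $\kappa=-s\ell$, the radial operator on $L^2(\rd r;\mathbb C^2)$ is
\begin{equation}
H_n=Q\,\partial_r+\frac{\kappa}{r}\,\sigma_x+\mu\,\sigma_z ,\qquad
Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\label{radial}
\end{equation}
Let $k^2=E^2-\mu^2$, and let $\sigma=1$ for $\kappa\ge-1/2$ and $\sigma=-1$ otherwise. The Bessel recurrences show that
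\begin{equation}
u_E(r)=\sqrt{\frac r2}
\begin{pmatrix}\sqrt{E+\mu}\;J_{\sigma(\kappa+1/2)}(kr)\\
\sigma\sqrt{E-\mu}\;J_{\sigma(\kappa-1/2)}(kr)\end{pmatrix}
\label{bessel}
\end{equation}
is a real, energy-normalized solution of $H_nu=Eu$. Its impact parameter is $b=|\ell|/k$, and $\sgn\ell$ tells on which side it passes.

A free electron state $\psi$ has coefficients $f_n(E)$ with respect to the solutions for $\alpha=0$, and $\|\psi\|^2=\|f\|^2=\sum_n\int|f_n|^2\rd E$. We call $\psi$ \emph{regular} if $f$ is smooth, involves finitely many $j$, and has compact support on which $k>0$. Such states are dense. The corresponding flux-line wave has the components
\begin{equation}
\int f_n(E)\,\re^{\ri\delta_n}\,u_E(r)\,\re^{-\ri Et}\,\rd E ,\qquad
\delta_n=\frac\pi2\,(|l|-|l-\alpha|) ,
\label{ideal}
\end{equation}
where $l=j-s/2$ is an integer. We insert $J_\nu(z)=(2/\pi z)^{1/2}[\cos(z-\nu\pi/2-\pi/4)+O(1/z)]$ and use non-stationary phase and the Riemann--Lebesgue lemma. With $H_0$ the free Hamiltonian, the wave (\ref{ideal}) then approaches $\re^{-\ri H_0t}\psi$ in norm as $t\to-\infty$, and $\re^{-\ri H_0t}S_0\psi$ as $t\to+\infty$. Here $S_0=\re^{2\ri\delta_n}$, that is,
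\begin{equation}
S_0=\re^{\ri\pi\alpha\sgn\ell}\qquad\text{for }|\ell|>1/2 .
\label{S0}
\end{equation}
This is the known result for the ideal line \citep{AB,Hag}.

\paragraph{Length, chord and area.}
We obtain a \emph{trial wave} $\zeta(t)$ by replacing $u_E$ in Eq.~(\ref{ideal}) with a function $w_E$ that vanishes at $r=R$. The difference $w_E-u_E$ is to be smooth in $E$ and to decay exponentially in $r$, together with its radial derivative. It does not alter the limits $t\to\pm\infty$. The defect $g=(\partial_t+\ri H)\zeta$ is
\begin{equation}
g(t)=\int F(E)\,\re^{-\ri Et}\,\rd E ,\qquad
F_n=\ri f_n\,\re^{\ri\delta_n}(H_n-E)\,w_E .
\label{defect}
\end{equation}
Let $L=\int\|g(t)\|\,\rd t$. For every $t_0>0$, the Schwarz inequality gives $L^2\le(\pi/t_0)\int(t_0^2+t^2)\|g\|^2\rd t$. Minimizing over $t_0$, which is Carlson's inequality, and using Plancherel's theorem, we find
\begin{equation}
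L^2\le4\pi^2\,\|F\|\,\|\partial_EF\| .
\label{carlson}
\end{equation}

By Eq.~(\ref{adm}), the curve $\gamma(t)=U(0,t)\zeta(t)$ has the velocity $\dot\gamma=U(0,t)g(t)$. Its length is thus $L$ for every admissible solenoid, and its end points $\gamma_\pm$ exist. Consequently the wave operators
\[
\Omega_\pm=\lim_{t\to\pm\infty}U(0,t)\,1_{r>R}\,\re^{-\ri H_0t}
\]
exist on regular states and extend to isometries, with $\gamma_-=\Omega_-\psi$ and $\gamma_+=\Omega_+S_0\psi$. The true scattering operator is $S=\Omega_+^*\Omega_-$. We define
\[
\Delta=\Omega_--\Omega_+S_0 ,\qquad
Z=\langle S_0\psi,S\psi\rangle=\langle\gamma_+,\gamma_-\rangle ,
\]
so that $\|\Delta\psi\|$ is the error of the ideal wave function and $\arg Z$ that of its phase. For $\|\psi\|=1$, comparison of chord and arc gives
\begin{equation}
2\,{\rm Re}\,(1-Z)=\|\Delta\psi\|^2\le L^2 .
\label{chord}
\end{equation}

Let a tilde mark the quantities of a second state. We write $\tilde\gamma_+-\tilde\gamma_-$ as the integral of its velocity, and use $\gamma_-=\gamma(t)-\int_{-\infty}^t\dot\gamma\,\rd t'$. This yields the identity
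\begin{equation}
\langle S_0\tilde\psi,S\psi\rangle-\langle\tilde\psi,\psi\rangle
=\int\langle\tilde g,\zeta\rangle\,\rd t
-\iint_{t'<t}\langle\tilde g(t),U(t,t')\,g(t')\rangle\,\rd t'\rd t .
\label{identity}
\end{equation}

For the phase, let $\bar\gamma=(\gamma_++\gamma_-)/2$. As $\|\gamma_+\|=\|\gamma_-\|$, we have $\langle\gamma_+-\gamma_-,\bar\gamma\rangle=\ri\Imag Z$, and therefore
\[
\int\langle g,\zeta\rangle\,\rd t=\int\langle\dot\gamma,\gamma\rangle\,\rd t
=\ri\Imag Z+\int\langle\dot\gamma,\gamma-\bar\gamma\rangle\,\rd t .
\]
We parametrize the last integral by arc length. The function $\gamma-\bar\gamma$ is antiperiodic on $[0,L]$, so its Fourier frequencies are odd multiples of $\pi/L$. Its $L^2$ norm is thus at most $L/\pi$ times that of its derivative, which is $\sqrt L$. The Schwarz inequality gives
\begin{equation}
\Bigl|\Imag Z-\Imag\int\langle g,\zeta\rangle\,\rd t\Bigr|\le\frac{L^2}{\pi} .
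\label{area}
\end{equation}

\paragraph{An explicit bound.}
Let $\nu=|\ell|-1/2$. We call a regular state an \emph{outer beam} if $\nu\ge kR+1$ on the support of $f$. This means $b\ge R+3/(2k)$, a clearance of about a quarter of a wavelength. We choose
\[
w_E=\chi\,u_E ,\qquad \chi=\min\{1,\ \nu(r-R)/R\} .
\]
Then $(H_n-E)w_E=\chi'Qu_E$. Since $u_E$ is real, $u_E\cdot Qu_E=0$. By Plancherel's theorem, the single integrals in Eqs.~(\ref{identity}) and (\ref{area}) therefore vanish.

For $0<z\le\nu$ it is known \citep[Sect.~10.14]{DLMF} that
\begin{equation}
0<J_\nu(z)\le\re^{-I_\nu(z)} ,\qquad
I_\nu(z)=\int_z^\nu\frac{\sqrt{\nu^2-y^2}}{y}\,\rd y=\nu\,(\xi-\tanh\xi) ,
\label{kapteyn}
\end{equation}
where $\cosh\xi=\nu/z$. The orders in Eq.~(\ref{bessel}) are $\nu$ and $\nu+1$, and $kr<\nu$ wherever $\chi'\ne0$. From $I_{\nu+1}\ge I_\nu$ and $I_\nu(kr)\ge I_\nu(kR)-\nu\ln(r/R)$ it follows that $|u_E|^2\le Er\,(r/R)^{2\nu}\re^{-2I_\nu(kR)}$ there. As $(1+1/\nu)^{2\nu+1}\le8$ for $\nu\ge1$,
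\begin{equation}
\int\chi'^2|u_E|^2\,\rd r\le8\,\omega^2 ,\qquad
\omega^2=\nu E\,\re^{-2I_\nu(kR)} .
\label{omega}
\end{equation}
For $z\le\nu$ we also have $0\le zJ_\nu'=\nu J_\nu-zJ_{\nu+1}\le\nu J_\nu$. Together with $\partial_Ek=E/k$ and $1/[2(E\pm\mu)]\le E/k^2$, this gives
\begin{equation}
|\partial_Eu_E|\le T\,|u_E| ,\qquad T=(\nu+2)\,E/k^2 .
\label{T}
\end{equation}
For large $\nu$, $T$ is the time of flight over the distance $b$. Equation~(\ref{carlson}) now shows that $L\le\epsilon$, where
\begin{equation}
\epsilon^2=32\pi^2\,\|\omega f\|\,\bigl(\|\omega\,\partial_Ef\|+\|\omega Tf\|\bigr) .
\label{eps}
\end{equation}
From Eqs.~(\ref{chord}) to (\ref{area}) we conclude that, \emph{for every admissible solenoid and every normalized outer beam},
\begin{equation}
\|\Delta\psi\|\le\epsilon ,\qquad |Z-1|\le\frac{\epsilon^2}{2} ,\qquad
|\Imag Z|\le\frac{\epsilon^2}{\pi} .
\label{bound}
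\end{equation}
For two outer beams, the modulus of Eq.~(\ref{identity}) is at most $\tilde\epsilon\,\epsilon$. With a suitable origin of time, $\tau_0=\|\partial_Ef\|$ is the r.m.s.\ duration of the packet, and $\epsilon^2\le32\pi^2(\tau_0+T_{\max})\,\omega_{\max}^2$.

Any other packet, a Gaussian for instance, can be written as an outer beam $\psi_1$ plus a remainder $\psi_2$ of norm $\eta$. The two cross terms of $Z$ differ from $\langle\psi_2,\psi_1\rangle$ and its conjugate by $\langle\Omega_+S_0\psi_2,\Delta\psi_1\rangle$ and $-\langle\Delta\psi_1,\Omega_-\psi_2\rangle$. With $\epsilon$ evaluated for $\psi_1$, it follows that
\begin{equation}
\|\Delta\psi\|\le\epsilon+2\eta ,\qquad
|\Imag Z|\le\epsilon^2/\pi+2\epsilon\eta+\eta^2 .
\label{tails}
\end{equation}

The gain of one order is not confined to cylinders. For a ring magnet, use the gauge of \citet{BW09}. In it $\mathbf A=\nabla\Lambda$ away from the magnet and from a cut along its outer mid-plane, with $\Lambda=0$ in front and $\Lambda=\Phi$ behind. Let $\psi_{\rm f}(t)$ be a smooth free packet whose momenta along the axis are bounded below by a positive number. Take $\zeta=\chi\,\re^{\ri q\Lambda}\psi_{\rm f}$, where the smooth real function $\chi$ vanishes near the magnet and the cut and equals 1 outside a slab. Then $g=(\mathbf a\cdot\nabla\chi)\,\re^{\ri q\Lambda}\psi_{\rm f}$, and $\langle g,\zeta\rangle$ is real. With $S_0=\re^{\ri q\Phi}$ and $L=\int\||\nabla\chi|\psi_{\rm f}\|\,\rd t$, Eqs.~(\ref{chord}) and (\ref{area}) again give $\|\Delta\psi\|\le L$ and $|\Imag Z|\le L^2/\pi$.

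\paragraph{The best constant.}
We return to the cylinder and let $R\to\infty$ at a fixed energy $E_0$, for beams with
\begin{equation}
f_n(E)=c_n\sqrt\tau\;\hat\varphi\bigl(\tau(E-E_0)\bigr) ,\qquad
\sum_n|c_n|^2=1 .
\label{beam}
\end{equation}
Here $\hat\varphi\in C_c^\infty$ is fixed and normalized. The envelope $\varphi(t)=(2\pi)^{-1/2}\int\hat\varphi(y)\,\re^{-\ri yt}\rd y$ is taken to be non-negative. The duration $\tau$ satisfies $\tau/R\to\infty$ and $(\ln\tau)/R\to0$. From now on $k$ is evaluated at $E_0$, and
\[
\cosh\xi=\frac{|\ell|}{kR}=\frac bR ,\qquad \lambda=k\sinh\xi ,\qquad
I=kb\,(\xi-\tanh\xi) .
\]
The profile $c_n$ may depend on $R$. We require only that, on its support, $k$ is bounded away from zero and $\xi$ stays in a fixed interval $[\xi_1,\xi_2]$ with $\xi_1>0$. All estimates below are uniform in $n$.

Debye's formulae \citep[Sects.~10.19 and 10.20]{DLMF} state that, for $\nu\to\infty$ and uniformly for $z/\nu$ in compact subsets of $(0,1)$,
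\begin{equation}
J_\nu(z)\sim\frac{\re^{-I_\nu(z)}}{\sqrt{2\pi}\,(\nu^2-z^2)^{1/4}} ,\qquad
Y_\nu(z)\sim\frac{-2\,\re^{I_\nu(z)}}{\sqrt{2\pi}\,(\nu^2-z^2)^{1/4}} .
\label{debye}
\end{equation}
We introduce the unit vectors
\[
v_\pm=\frac1{\sqrt{N_\pm}}
\begin{pmatrix}\sqrt{E_0+\mu}\;\re^{\mp\sigma\xi/2}\\
\sigma\sqrt{E_0-\mu}\;\re^{\pm\sigma\xi/2}\end{pmatrix},\qquad
N_\pm=2\,(E_0\cosh\xi\mp\sigma\mu\sinh\xi) .
\]
Since $\partial_\nu I_\nu=\xi$, Eqs.~(\ref{bessel}) and (\ref{debye}) give
\begin{equation}
u_E(R)=\Bigl(\frac{N_+}{4\pi\lambda}\Bigr)^{1/2}\re^{-I}\,[v_++o(1)]
\label{uR}
\end{equation}
at $E=E_0$. By Eq.~(\ref{T}) and $T=O(R)=o(\tau)$, the same holds on the whole support of $f$.

Let $C=(\kappa/R)\sigma_x+\mu\sigma_z-E_0$. Direct multiplication shows that $Cv_\pm=\mp\lambda Qv_\pm$ and $|\det(v_+,v_-)|=2\lambda/\sqrt{N_+N_-}$. With $\rho=r-R$, we take the new trial function
\begin{equation}
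w_E=u_E-M(\rho)\,u_E(R) ,\qquad
M=\re^{-\lambda\rho}\bigl[1+2\lambda\rho\,(v_+\!\cdot v_-)\,v_-v_+^{\rm T}\bigr] .
\label{trial}
\end{equation}
It vanishes at $r=R$, and
\begin{equation}
(Q\partial_\rho+C)Mv_+=-2\lambda\,\re^{-\lambda\rho}\,Q\,[v_+-(v_+\!\cdot v_-)v_-]
=\pm\frac{4\lambda^2\,\re^{-\lambda\rho}}{\sqrt{N_+N_-}}\,v_- .
\label{frozen}
\end{equation}
The last step holds because the bracket is orthogonal to $v_-$ and $Q$ is a rotation by a right angle. The operators $H_n-E$ and $Q\partial_\rho+C$ differ by $O(\rho/R)+O(1/\tau)$. Hence, in $L^2(\rd r)$,
\begin{equation}
(H_n-E)\,w_E=\mp\Bigl(\frac{\Gamma_n}{2\pi}\Bigr)^{1/2}[y_n+o(1)] ,\qquad
y_n=\sqrt{2\lambda}\;\re^{-\lambda\rho}\,v_- ,
\label{source}
\end{equation}
where $\Gamma_n=4\lambda^2\re^{-2I}/N_-$, or
\begin{equation}
\Gamma_n=\frac{2k^2\sinh^2\xi}{E_0\cosh\xi+\sigma\mu\sinh\xi}\;
\re^{-2kb\,(\xi-\tanh\xi)} .
\label{Gamma}
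\end{equation}
By Eq.~(\ref{T}), the $E$ derivative of the remainder $o(1)$ in Eq.~(\ref{source}) is $O(R)=o(\tau)$. We put $\Gamma=\sum_n|c_n|^2\Gamma_n$ and apply Eq.~(\ref{carlson}) to this remainder. The result is $\int\|g-g^0\|\,\rd t=o(\sqrt{\Gamma\tau})$, with
\begin{equation}
g^0_n(t)=\mp\,\ri\,c_n\re^{\ri\delta_n}\sqrt{\Gamma_n/\tau}\;
\varphi(t/\tau)\,\re^{-\ri E_0t}\,y_n .
\label{g0}
\end{equation}
Thus $L=[1+o(1)]\,\epsilon_*$, where
\begin{equation}
\epsilon_*^2=\Gamma\tau\Bigl(\int\varphi\,\rd t\Bigr)^2 .
\label{epsstar}
\end{equation}

The single integrals in Eqs.~(\ref{identity}) and (\ref{area}) are now small rather than zero. Write $\eta_E=Mu_E(R)$. An integration by parts reduces $\langle(H_n-E)\eta_E,u_E\rangle$ to the boundary term $u_E(R)\cdot Qu_E(R)=0$. Therefore
\[
\langle(H_n-E)w_E,w_E\rangle=\langle(H_n-E)\eta_E,\eta_E\rangle=O(\Gamma_n) ,
\]
and Plancherel's theorem gives $\int\langle g,\zeta\rangle\,\rd t=O(\Gamma)=o(\epsilon_*^2)$. Uniformly over all admissible solenoids, we obtain
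\begin{equation}
\|\Delta\psi\|\le[1+o(1)]\,\epsilon_* ,\qquad
|\arg Z|\le[1+o(1)]\,\epsilon_*^2/\pi .
\label{upper}
\end{equation}

\paragraph{A wall that attains the bound.}
Fix a real number $x$ and let $E_1=E_0+x/\tau$. Let $u^Y$ be the solution (\ref{bessel}) at $E_1$ with $Y$ in place of $J$. In each channel we impose the condition that the spinor at $r=R$ be parallel to the real vector $u^Y(R)$. This makes $H_n$ self-adjoint on $(R,\infty)$. It defines an admissible solenoid, namely a static, reflecting and rotationally symmetric wall.

Choose $\delta>0$ with $1+2\delta<\cosh\xi_1$, and cut $u^Y$ off smoothly between $(1+\delta)R$ and $(1+2\delta)R$. Equation~(\ref{debye}) applies up to the latter radius. It shows that $u^Y(r)/|u^Y(R)|$ equals $-\re^{-\lambda\rho}v_-+o(1)$ for bounded $\rho$, and is $O(\re^{-\lambda_1\rho})$ throughout, with some $\lambda_1>0$. After normalization and a change of sign, we have a function $y_n'$ that obeys the boundary condition and satisfies
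\[
\|y_n'-y_n\|=o(1) ,\qquad \|(H_n-E_1)\,y_n'\|=O(\re^{-\lambda_1\delta R}) .
\]
It follows that
\[
U(t,t')\,y_n'=\re^{-\ri E_1(t-t')}y_n'+O\bigl(|t-t'|\,\re^{-\lambda_1\delta R}\bigr) .
\]
In Eq.~(\ref{identity}) we may replace $g$ by $g^0$, and $y_n$ by $y_n'$, with an error $o(\Gamma\tau)$. Since $\tau\re^{-\lambda_1\delta R}\to0$,
\begin{equation}
Z-1=-\Gamma\tau\Bigl[\iint_{t'<t}\varphi(t)\,\varphi(t')\,
\re^{-\ri x(t-t')}\,\rd t'\rd t+o(1)\Bigr] .
\label{wall}
\end{equation}
For $x=0$ this is $-[1+o(1)]\,\epsilon_*^2/2$. Equations~(\ref{chord}) and (\ref{upper}) then determine the worst case \emph{for every beam of the form} (\ref{beam}):
\begin{equation}
\sup_{\rm solenoids}\|\Delta\psi\|^2=[1+o(1)]\;\Gamma\tau\Bigl(\int\varphi\,\rd t\Bigr)^2 .
\label{worst}
\end{equation}
For the phase, take $x=\pm\pi$. If $\varphi$ is the indicator function of $[0,1]$, the double integral is $\int_0^1(1-y)\,\re^{\mp\ri\pi y}\rd y$, whose imaginary part is $\mp1/\pi$. This function is an $L^1$ limit of permitted envelopes, obtained by convolution with non-negative band-limited kernels. The constant $1/\pi$ in Eq.~(\ref{upper}) therefore cannot be lowered, and both signs of the phase error occur.

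\paragraph{Momentum transfer and fringe shift.}
Let $\psi$ be a normalized outer beam, passing on one side or on both. The unit vectors $\Omega_-\psi$ and $\Omega_+S_0\psi$ are at most $\epsilon$ apart. Every outgoing probability, whether for a position on the screen, a momentum or an arrival time, is thus within $\epsilon$ of its ideal value. The operator $p_x$ changes $j$ by $\pm1$ and does not connect the two sides, so by Eq.~(\ref{S0}) it has the same mean in $S_0\psi$ as in $\psi$. If the scattering is elastic and $p$ is the largest momentum in the beam, the mean transverse momentum transfer obeys
\begin{equation}
|P|\le2\,p\,\epsilon .
\label{P}
\end{equation}
This takes the place of the value $|P|\approx|e\Phi|/(2b)$ of \citet{WD}.

Finally, let $\psi_\pm$ be normalized outer beams with $\pm\ell>0$. Let $\epsilon$ be the larger of their two values (\ref{eps}), and suppose that $\epsilon^2<2/3$. By Eqs.~(\ref{identity}) and (\ref{bound}), the amplitudes to be recombined are
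\[
\langle\psi_\pm,S(\psi_++\psi_-)\rangle=\re^{\pm\ri\pi\alpha}(1+z_\pm) ,\qquad
|z_\pm|\le\tfrac12\epsilon^2+\epsilon^2 .
\]
Their relative phase displaces the fringes by
\[
N=\alpha+\frac{\arg(1+z_+)-\arg(1+z_-)}{2\pi}
\]
orders. If $S$ commutes with rotations about the axis, the two beams do not mix, and $1+z_\pm$ are their amplitudes $Z$. For beams of the form (\ref{beam}), Eq.~(\ref{upper}) then gives
\begin{equation}
|N-\alpha|\le[1+o(1)]\,\frac{\epsilon_{*+}^2+\epsilon_{*-}^2}{2\pi^2} .
\label{sharpN}
\end{equation}
The constant is the best possible, as a wall with $x=\pi$ for $\ell>0$ and $x=-\pi$ for $\ell<0$ shows. Without any symmetry or limit, $|\arg(1+z)|\le\pi|z|/2$ yields $|N-\alpha|\le3\epsilon^2/4$. A flux of magnitude $\Phi_1$ that produces a shift of one order therefore satisfies
\begin{equation}
\Bigl|\frac{|e|\,\Phi_1}{h}-1\Bigr|\le\frac34\,\epsilon^2
\le24\pi^2\,(\tau_0+T_{\max})\,\max\bigl[\nu E\,\re^{-2I_\nu(kR)}\bigr] ,
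\label{final}
\end{equation}
where $\tau_0$ is the longer of the two durations and the maxima are taken over both beams.

\section{Conclusion}
\label{concl}

Equation~(\ref{final}) fixes the flux for a shift of one order at $h/|e|$, with an explicit error, for Dirac electrons of any energy and for any interior of the solenoid. Equations~(\ref{Gamma}), (\ref{worst}) and (\ref{sharpN}) show that its exponent is optimal and give the asymptotically exact constants.

As an example, take 30~keV electrons in the plane normal to the axis, $R=1\,\mu$m (so that $kR\approx9\times10^5$), $\tau_0=1$~ps and impact parameters between $b$ and $10R$. For $b=2R$, where \citet{WD} reached a factor of about 1.2, we have $I_\nu\approx8.1\times10^5$, and the relative error of $\Phi_1$ is below $10^{-700\,000}$. For $b=1.002R$ we have $I_\nu\approx76$, and it is still below $10^{-47}$. These figures refer to the model of Eqs.~(\ref{dirac}) and (\ref{adm}). A larger measured deviation would have to come from electrons aimed at the solenoid, as in Eq.~(\ref{tails}), or from interactions outside it that this model omits.

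\end{document}
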